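\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\amad}{\mathfrak{a}}
\newcommand{\ac}{\mathfrak{a}_{\mathrm{closed}}}
\newcommand{\aB}{\mathfrak{a}_{\mathrm{Borel}}}
\newcommand{\aan}{\mathfrak{a}_{\mathrm{analytic}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cube}{[\omega]^{\omega}}
\newcommand{\BS}{\omega^{\omega}}
\newcommand{\gen}[1]{\langle #1\rangle}

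\title{Bounding, ultrafilters, and closed almost disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E15, 03E17, 03E35}
\keywords{maximal almost disjoint family, cardinal invariants, Mathias forcing}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brendle and Raghavan that the bounding
number can be smaller than the closed almost disjointness number. The proof
applies equally to analytic sets, and so it also shows that $\bb<\aB$ is
consistent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Brendle and Khomskii~\cite{BK} proposed measuring a maximal almost disjoint
family by the number of definable pieces needed to assemble it. This paper
compares that number with the bounding number. Let us fix the terminology.
A family $\A\subseteq\cube$ is \emph{almost disjoint}, or \emph{a.d.}, if
distinct members of $\A$ have finite intersection. It is \emph{MAD} if it is
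infinite and is maximal among a.d.\ families, and $\amad$ is the smallest
cardinality of such a family. For $f,g\in\BS$, $f\leq^*g$ means that
$f(n)\leq g(n)$ for all but finitely many $n$. The smallest cardinality of a
$\leq^*$-unbounded subset of $\BS$ is $\bb$. We give $\Pset(\omega)$ the
topology of $2^\omega$.

\begin{Def}
$\ac$ is the smallest number of closed subsets of $\cube$ that have a MAD family
as their union. Allowing Borel or analytic subsets gives $\aB$ and $\aan$
respectively.
\end{Def}

Thus $\aan\leq\aB\leq\ac\leq\amad\leq\cc$. Although $\bb\leq\amad$ is a theorem
of ZFC, $\ac<\bb$ holds in the Hechler model~\cite{BK}. Brendle and
Raghavan~\cite{BR} proved the opposite inequality consistent. They obtained
$\aleph_1=\bb<\ac=\aleph_2$ by creature forcing, and $\bb\leq\kappa$ together
with $\ac=\cc=\kappa^+$, for any regular uncountable $\kappa$, by ccc forcing.
We prove both statements, with $\aan$ in place of $\ac$
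(Theorem~\ref{thm:main}). This also answers the question whether $\bb<\aB$ is
consistent, which is \cite[Question 4.4]{BK} and is repeated in~\cite{BR}. We
know of no earlier answer.

There are two obstacles. The first is present already for $\amad$: a MAD family
must be destroyed while a fixed family of functions stays unbounded.
Shelah~\cite{Sh} did this with creatures. Brendle~\cite{Br} used Mathias forcing
with a filter built by means of Cohen reals and a rank analysis, and Brendle and
Brooke-Taylor~\cite{BBT} replaced the ranks by games. Guzm\'an, Hru\v{s}\'ak and
Mart\'inez-Celis~\cite{GHM} gave a proof of the consistency of $\bb<\amad$ using
ultrafilters added by forcing with $F_\sigma$ filters. Guzm\'an and
Kalajdzievski~\cite{GK} showed that the preliminary Cohen reals can be omitted
there.

The second obstacle is that a closed set acquires new members in a forcing
extension, and the new real has to be almost disjoint from these too. In
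\cite{BR} this is arranged by finding, for each closed piece, a positive set
almost disjoint from the whole piece. Doing so takes Cohen reals, a generic
P-point, and a partition theorem of Blass, and the resulting sets must then be
worked into the construction of the forcing.

In Section~\ref{sec:analytic} we remove the second obstacle altogether. A Baire
category argument shows that diagonalizing \emph{any} ultrafilter disjoint from
the family takes care of the new members. So the construction of the forcing
need not mention the pieces. The closest earlier result is due to
T\"ornquist~\cite{To}, who showed by an ordinal analysis of trees that an
infinite analytic a.d.\ family lies in some countably generated proper ideal.
Lemma~\ref{lem:cover} finds such an ideal inside the dual of a prescribed
ultrafilter. Its last step is a topological form of the claim in
\cite[Lemma 2.4]{To}.

In Section~\ref{sec:ultra} we deal with the first obstacle by a single
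compactness argument, which covers every a.d.\ family and every $\kappa$ at once.
It uses no Cohen reals, ranks, games, or generic ultrafilters. This section
condenses the earlier work and owes its ideas to it. Building a filter from
fewer than $\kappa$ compact sets at a time, with one $\sigma$-compact set for
each name, comes from~\cite{Br}. Testing against countably many members of the
family goes back to \cite{Sh,Br}. Encoding a name by compact sets follows
\cite{GHM}, and the property we obtain is a version of the $\B$-Canjar property
of~\cite{GHM} and of the covering properties in~\cite{CRZ}.

Section~\ref{sec:iteration} contains the iteration. Apart from the basic theory
of finite support iterations, we use only the Baire category theorem and
Mostowski's theorem that $\Sigma^1_1$ and $\Pi^1_1$ statements are absolute
between transitive models of ZFC \cite[Theorem 25.4]{Je}.

\section{Ultrafilters and analytic a.d.\ families}\label{sec:analytic}

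All ultrafilters are non-principal ultrafilters on $\omega$. An analytic set is
given by a code, that is, a tree on $2\times\omega$ of which it is the
projection. Its \emph{reinterpretation} in a forcing extension is the projection
of the same tree there.

\begin{Lemma}\label{lem:cover}
Let $X$ be an analytic a.d.\ family and let $\U$ be an ultrafilter with
$X\cap\U=\emptyset$. Then there are $u_n\in\U$, $n\in\omega$, such that every
member of $X$ is disjoint from some $u_n$.
\end{Lemma}

\begin{proof}
We may assume that $X$ is the range of a continuous map
$\varphi:\BS\to\Pset(\omega)$. Call $Z\subseteq\BS$ \emph{small} if the
conclusion holds for $\varphi[Z]$ in place of $X$. The small sets form a
$\sigma$-ideal. Put $u(Z)=\bigcup_{z\in Z}\varphi(z)$. If $u(Z)\notin\U$, then
$\omega\setminus u(Z)$ witnesses that $Z$ is small.

The union $O$ of all small basic open sets is small, so it suffices to show that
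the closed set $P=\BS\setminus O$ is empty. Suppose it is not. If a basic open
set $N$ meets $P$, then $N$ is not small, and hence neither is $N\cap P$.
Therefore
\begin{equation}\label{eq:large}
u(W)\in\U\quad\text{for every non-empty relatively open }W\subseteq P.
\end{equation}
Since $X\cap\U=\emptyset$, it follows that $\varphi$ is not constant on $P$. So
the set of $(z,z')\in P\times P$ with $\varphi(z)\neq\varphi(z')$ is non-empty
and open in $P\times P$. As $X$ is a.d., this set is covered by the closed sets
\[
F_k=\{(z,z')\in P\times P:\varphi(z)\cap\varphi(z')\subseteq k\},
\qquad k\in\omega.
\]
By the Baire category theorem, some $F_k$ contains a non-empty relatively open
rectangle $W\times W'$. Then $u(W)\cap u(W')\subseteq k$,
contradicting~\eqref{eq:large}.
\end{proof}

\begin{Cor}\label{cor:kill}
Let $X$ and $\U$ be as in Lemma~\ref{lem:cover}. In any forcing extension, if
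$x\setminus u$ is finite for all $u\in\U$, then $x\cap a$ is finite for all $a$
in the reinterpretation of $X$.
\end{Cor}

\begin{proof}
The statement $\forall a\in X\,\exists n\,[a\cap u_n=\emptyset]$ is $\Pi^1_1$, so
it remains true in the extension. If $a\cap u_n=\emptyset$, then
$x\cap a\subseteq x\setminus u_n$.
\end{proof}

\section{Preserving an unbounded family}\label{sec:ultra}

Throughout this section $\kappa$ is a regular uncountable cardinal and
$\B=\{f_\alpha:\alpha<\kappa\}\subseteq\BS$ is unbounded, with
$f_\alpha\leq^*f_\beta$ whenever $\alpha<\beta$. Any one function bounds only a
proper initial segment of $\B$. Hence, given fewer than $\kappa$ functions, there
is an $f\in\B$ bounded by none of them.

Our aim is an ultrafilter that is disjoint from a given a.d.\ family and whose
Mathias forcing keeps $\B$ unbounded. We build the dual ideal. Ideals are
understood to contain the finite sets, and $\gen{S}$ denotes the ideal generated
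by $S\subseteq\Pset(\omega)$. It is \emph{proper} if $\omega\notin\gen{S}$, as is
the case when $S$ is an infinite a.d.\ family. Since $\cup$ and $\cap$ are
continuous, if $S$ is a union of at most $\mu\geq\aleph_0$ compact sets, then so
is $\gen{S}$.

\begin{Def}
An \emph{array} is a family $K=(K(n,j):n,j\in\omega)$ of compact subsets of
$\Pset(\omega)$ with $K(n,j+1)\subseteq K(n,j)$. For an array $K$ and $f\in\BS$,
let
\[
K_\infty=\bigcup_{n}\bigcap_{j}K(n,j)
\qquad\text{and}\qquad
K_f=\bigcup_{k}\bigcap_{n\geq k}K(n,f(n)).
\]
\end{Def}

Both sets are $\sigma$-compact, and $f\leq^*f'$ implies $K_{f'}\subseteq K_f$.
The following lemma is the only place in the construction where almost
disjointness plays a real role.

\begin{Lemma}\label{lem:step}
Let $\A$ be an a.d.\ family, let $\J$ be an ideal that is a union of fewer than
$\kappa$ compact sets, and let $K$ be an array with $K_\infty\subseteq\J$. If
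$\gen{\J\cup\A}$ is proper, then $\gen{\J\cup\A\cup K_f}$ is proper for some
$f\in\B$.
\end{Lemma}

\begin{proof}
There is a countable $\D\subseteq\Pset(\omega)\setminus\J$ such that
\begin{equation}\label{eq:test}
\text{for each finite union $a$ of members of $\A$, some $d\in\D$ has
$d\cap a\in\J$.}
\end{equation}
Indeed, if $\A\setminus\J$ is infinite, any countably infinite subset of it will
do. Otherwise let $\D$ consist of the single set
$\omega\setminus\bigcup(\A\setminus\J)$, which is not in $\J$ because
$\gen{\J\cup\A}$ is proper.

Write $\J=\bigcup\C$, where $\C$ consists of fewer than $\kappa$ compact sets.
For $d\in\D$, $C\in\C$ and $m,n\in\omega$, consider the compact sets
\[
E_j=\{(y_0,\dots,y_m)\in C\times K(n,j)^m:d\subseteq y_0\cup\dots\cup y_m\},
\qquad j\in\omega.
\]
They decrease with $j$. Their intersection is empty, because
$C\cup K_\infty\subseteq\J$ and $d\notin\J$. Let $g_{d,C,m}(n)$ be the least $j$
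with $E_j=\emptyset$. This defines fewer than $\kappa$ functions $g_{d,C,m}$, so
we can choose $f\in\B$ bounded by none of them.

Suppose that $\omega=a\cup y\cup y_1\cup\dots\cup y_m$, where $a$ is a finite
union of members of $\A$, $y\in\J$, and $y_1,\dots,y_m\in K_f$. Take $d$ as
in~\eqref{eq:test}. Then $y_0=y\cup(d\cap a)$ belongs to some $C\in\C$, and
$d\subseteq y_0\cup\dots\cup y_m$. For all large $n$ we have
$y_1,\dots,y_m\in K(n,f(n))$, and therefore $f(n)<g_{d,C,m}(n)$. This contradicts
the choice of $f$.
\end{proof}

\begin{Lemma}\label{lem:ultra}
Assume $\cc=\kappa$. For every infinite a.d.\ family $\A$ there is an ultrafilter
$\U$, disjoint from $\A$, such that
\begin{equation}\tag{$\ast$}
\text{if $K$ is an array and $K_\infty\cap\U=\emptyset$, then
$K_f\cap\U=\emptyset$ for some $f\in\B$.}
\end{equation}
\end{Lemma}

\begin{proof}
List all arrays as $K^\alpha$, $\alpha<\kappa$. We define increasing ideals
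$\J_\alpha$, $\alpha\leq\kappa$, such that $\J_\alpha$ is a union of at most
$|\alpha|+\aleph_0$ compact sets and $\gen{\J_\alpha\cup\A}$ is proper. Start with
the ideal of finite sets and take unions at limits. Given $\J_\alpha$, put
$\J=\gen{\J_\alpha\cup K^\alpha_\infty}$. If $\gen{\J\cup\A}$ is proper, take $f$
from Lemma~\ref{lem:step} and let $\J_{\alpha+1}=\gen{\J\cup K^\alpha_f}$. If not,
let $\J_{\alpha+1}=\J_\alpha$.

Let $\U$ be any ultrafilter disjoint from $\J_\kappa\cup\A$. If
$K^\alpha_\infty\cap\U=\emptyset$, then $\J_\alpha\cup K^\alpha_\infty\cup\A$ is
contained in the proper ideal $\Pset(\omega)\setminus\U$. So the first
alternative occurred at stage $\alpha$, and $K^\alpha_f\subseteq\J_\kappa$ for
some $f\in\B$.
\end{proof}

The conditions of the Mathias forcing $\MM(\U)$ are the pairs $(s,u)$ with
$s\in[\omega]^{<\omega}$ and $u\in\U$. We put $(t,v)\leq(s,u)$ if
$s\subseteq t\subseteq s\cup u$ and $v\subseteq u$. This poset is
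$\sigma$-centered. The union of the first coordinates of the conditions in a
generic filter is an infinite set $x$ with $x\setminus u$ finite for all
$u\in\U$.

\begin{Lemma}\label{lem:preserve}
If $\U$ satisfies $(\ast)$, then $\MM(\U)$ forces that $\B$ is unbounded.
\end{Lemma}

\begin{proof}
Let $\dot g$ be a name for a member of $\BS$. For $s\in[\omega]^{<\omega}$, let
$K^s(n,j)$ be the set of all $y\subseteq\omega$ such that no condition $(t,v)$
with $s\subseteq t\subseteq s\cup y$ forces $\dot g(n)<j$. Its complement is a
union of open sets of the form $\{y:t\setminus s\subseteq y\}$, so $K^s$ is an
array. Each condition $(s,u)$ has an extension deciding $\dot g(n)$, so
$K^s_\infty\cap\U=\emptyset$. Apply $(\ast)$ to each $K^s$, and let $f\in\B$ bound
the countably many functions obtained. Then $K^s_f\cap\U=\emptyset$ for all $s$.

Now let $(s,u)$ be a condition and let $k\in\omega$. Since $u\notin K^s_f$, there
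is $n\geq k$ with $u\notin K^s(n,f(n))$. Thus some $(t,v)$ with
$s\subseteq t\subseteq s\cup u$ forces $\dot g(n)<f(n)$. The condition
$(t,u\cap v)$ extends $(s,u)$ and forces the same. Hence $f\not\leq^*\dot g$ is
forced.
\end{proof}

\section{Consistency of $\bb<\ac$}\label{sec:iteration}

It remains to iterate. Limit stages are covered by a well-known preservation
lemma (see \cite[Lemma 6.5.7]{BJ}), whose proof we include. Let $\kappa$ and $\B$
be as in Section~\ref{sec:ultra}.

\begin{Lemma}\label{lem:limit}
Let $\PP_\delta$ be a finite support iteration of ccc posets of limit length
$\delta$. If every $\PP_\gamma$ with $\gamma<\delta$ forces that $\B$ is
unbounded, then so does $\PP_\delta$.
\end{Lemma}

\begin{proof}
If $\delta$ has uncountable cofinality, then every real appears at an earlier
stage. So let $\Gamma\subseteq\delta$ be countable and cofinal. Suppose that
$G_\delta$ is generic and that $\dot g$ evaluates to a bound for $\B$ in
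$\V[G_\delta]$. For each $f\in\B$ there are $k\in\omega$, $\gamma\in\Gamma$ and
$p_f\in G_\gamma$ such that $p_f$ forces
$\forall n\geq k\,[f(n)\leq\dot g(n)]$. Since $\kappa$ is still regular, one pair
$(k,\gamma)$ serves for cofinally many $f\in\B$. In $\V[G_\gamma]$, let $h(n)$ be
the least $j$ such that some $q\in\PP_\delta$ with
$q{\upharpoonright}\gamma\in G_\gamma$ forces $\dot g(n)=j$. Any such $q$ is
compatible with every member of $G_\gamma$. So these cofinally many $f$ satisfy
$f(n)\leq h(n)$ for $n\geq k$. Thus $h$ bounds $\B$ in $\V[G_\gamma]$, a
contradiction.
\end{proof}

\begin{Theorem}\label{thm:main}
Assume GCH, and let $\kappa$ be a regular uncountable cardinal. There is a ccc
forcing extension in which $\bb\leq\kappa$ and
\[
\aan=\aB=\ac=\cc=\kappa^+.
\]
In particular, $\aleph_1=\bb<\ac=\aleph_2$ is consistent.
\end{Theorem}

\begin{proof}
First add $\kappa$ Hechler reals by finite support iteration, and call the
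resulting model $\V$. In $\V$ we have $\cc=\kappa$ and $2^\kappa=\kappa^+$, and
the Hechler reals form a family $\B$ as in Section~\ref{sec:ultra}.

Over $\V$ we define a finite support iteration of length $\kappa^+$ of
$\sigma$-centered posets of size at most $\kappa$. Write $\V_\alpha$ for the
model at stage $\alpha$. For $\alpha<\kappa^+$, $\V_\alpha$ is a ccc extension of
$\V$ by a poset of size at most $\kappa$, so it satisfies $\cc=\kappa$ and
$2^\kappa=\kappa^+$. The final model $\V_{\kappa^+}$ satisfies $\cc\leq\kappa^+$,
and each of its $\kappa$-sequences of codes for analytic sets lies in an earlier
model. By the usual bookkeeping, we can arrange that each such sequence is
considered at some stage $\alpha<\kappa^+$ at which it belongs to $\V_\alpha$.

At stage $\alpha$, suppose inductively that $\B$ is unbounded in $\V_\alpha$. Let
$\A_\alpha$ be the union, computed in $\V_\alpha$, of the $\kappa$ analytic sets
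under consideration. If $\A_\alpha$ is an infinite a.d.\ family, apply
Lemma~\ref{lem:ultra} to it in $\V_\alpha$ and force with $\MM(\U)$ for the
resulting $\U$. Otherwise force trivially. By Lemmas \ref{lem:preserve}
and~\ref{lem:limit}, $\B$ stays unbounded at all stages, including $\kappa^+$. So
$\bb\leq\kappa$ in $\V_{\kappa^+}$.

In $\V_{\kappa^+}$, let $\A=\bigcup_{\xi<\kappa}X_\xi$ be an infinite a.d.\
family with each $X_\xi$ analytic. Let $\alpha$ be a stage at which a sequence of
codes for the $X_\xi$ was considered. By absoluteness
$\A_\alpha=\A\cap\V_\alpha$, so $\A_\alpha$ is a.d. It is also infinite.
Otherwise the statements ``$X_\xi\subseteq\A_\alpha$'' would be $\Pi^1_1$, would
persist from $\V_\alpha$ to $\V_{\kappa^+}$, and would make $\A$ finite. So at
stage $\alpha$ we forced with $\MM(\U)$ for an ultrafilter $\U$ of $\V_\alpha$
disjoint from $\A_\alpha$. Let $x$ be the generic set. Corollary~\ref{cor:kill},
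applied over $\V_\alpha$ to each $X_\xi$, shows that $x\cap a$ is finite for
every $a\in\A$. Hence $\A$ is not maximal. We conclude that
$\kappa^+\leq\aan\leq\aB\leq\ac\leq\cc\leq\kappa^+$.
\end{proof}

A standard addition makes $\bb$ equal to $\kappa$. Let the bookkeeping also run
through all $F\subseteq\BS$ of size less than $\kappa$. For such an $F$, force
with the Hechler conditions $(s,h)$ in which $h$ is the pointwise maximum of a
finite subset of $F$. This poset is $\sigma$-centered, adds a bound for $F$, and
has size less than $\kappa$. Any poset of size less than $\kappa$ keeps $\B$
unbounded. For if some condition forced $\dot g$ to bound $\B$, there would be
$p$ and $k$ such that $p$ forces $\forall n\geq k\,[f(n)\leq\dot g(n)]$ for
cofinally many $f\in\B$. Choosing for each $n$ a value of $\dot g(n)$ forced by
an extension of $p$ would then give a bound for $\B$ in the ground model.

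\section{Open problems}

Lemma~\ref{lem:cover} treats closed and analytic sets alike, so our method cannot
separate the corresponding cardinals. The equality $\aB=\ac$ was asked about in
\cite[Question 4.7]{BK}.

\begin{Question}
Does ZFC prove $\aan=\aB=\ac$?
\end{Question}

Lemma~\ref{lem:ultra} needs the continuum to be no larger than the length of
$\B$, and this limits the iteration to $\kappa^+$ steps. We do not know whether a
wider gap is possible above $\aleph_1$.

\begin{Question}
Is it consistent that $\bb=\aleph_1$ and $\ac>\aleph_2$?
\end{Question}

\end{document}
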